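# A short proof of the relaxation formula for epitaxial films with adatoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristoferi and Fissore computed the relaxed energy of a two dimensional epitaxially strained film carrying adatoms, with and without mass constraints. We give a short, self-contained proof of their result. The adatom measure is compared with the length measure of the profile in which vertical cuts count twice. The cuts then need no separate treatment, and the recovery sequence is an inscribed polygon with finitely many sawteeth added.

## 1. Introduction

A crystalline film deposited on a substrate with a different lattice spacing is under stress. It can release elastic energy by corrugating its free surface or by opening cracks, at the price of a larger surface energy. That price depends on the density of the *adatoms*, the atoms that move along the surface without yet belonging to the crystal.

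Without adatoms, the relaxed energy in two dimensions was identified by Bonnetier and Chambolle [2] and by Fonseca, Fusco, Leoni and Morini [9]. They found that vertical cuts contribute twice their length. Crismale and Friedrich [6] later treated three dimensional linear elasticity.

Continuum models with adatoms go back to Fried and Gurtin [10] and to Burger [3]. Caroccia, Cristoferi and Dietrich [5] relaxed the corresponding surface energy among sets of finite perimeter. They showed that a surface can dilute its adatoms by oscillating, so that the energy density is replaced by its convex sub-additive envelope. Caroccia and Cristoferi [4] placed this mechanism in an abstract framework.

Cristoferi and Fissore [7] joined the two lines of research by relaxing an energy with elasticity, adatoms and a graph constraint. Their techniques were then used for a phase-field approximation in [8]. The purpose of this paper is to prove the main theorems of [7] by a much shorter argument. No result from the works above is assumed.

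### 1.1. The model

A *profile* is a lower semicontinuous function $h:(a,b)\to[0,+\infty)$ with finite pointwise variation $\operatorname{Var}h$. Let $h^-(x)$ and $h^+(x)$ be the smaller and the larger of the one-sided limits $h(x^-)$, $h(x^+)$. With $x$ ranging in $(a,b)$, set
$$
\Omega_h:=\{y<h(x)\},\qquad \Gamma_h:=\{h(x)\le y\le h^+(x)\},
$$
$$
\Gamma^c_h:=\{h(x)\le y<h^-(x)\},\qquad \widetilde\Gamma_h:=\Gamma_h\setminus\Gamma_h^c .
$$
The set $\Gamma_h$ is the extended graph of $h$, and $\Gamma^c_h$ is the union of its cuts.

The class $\mathcal A$ of *admissible configurations* consists of the triples $(\Omega_h,v,\mu)$ where $h$ is a profile, $v\in W^{1,2}(\Omega_h;\mathbb R^2)$, and $\mu$ is a finite non-negative Radon measure on $\mathbb R^2$ concentrated on $\Gamma_h$. We write
$$
\mu=u\,\mathcal H^1\llcorner\Gamma_h+\mu^s
$$
for its Lebesgue decomposition. The class $\mathcal A_r$ of *regular configurations* is obtained by requiring that $h$ is Lipschitz and $\mu^s=0$. For $m,M>0$, the classes $\mathcal A(m,M)$ and $\mathcal A_r(m,M)$ are defined by the further constraints
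$$
\mu(\Gamma_h)=m,\qquad \int_a^b h\,dx=M .
$$

The energy of a regular configuration is
$$
\mathcal F(\Omega_h,v,\mu):=\mathcal E(h,v)+\int_{\Gamma_h}\psi(u)\,d\mathcal H^1,
\qquad
\mathcal E(h,v):=\int_{\Omega_h}W\big(E(v)-E_0(y)\big)\,dx\,dy .
$$
Here $E(v)$ is the symmetric gradient, and $W$ is a positive definite quadratic form on symmetric matrices. The mismatch strain $E_0(y)$ is a fixed multiple of $e_1\otimes e_1$ for $y\ge0$ and vanishes for $y<0$. The density $\psi:[0,+\infty)\to(0,+\infty)$ is any Borel function with $\inf\psi>0$.

### 1.2. The main result

As in [7], convergence $(\Omega_{h_k},v_k,\mu_k)\to(\Omega_h,v,\mu)$ in $\mathcal A$ means that

1. $\mathbb R^2\setminus\Omega_{h_k}\to\mathbb R^2\setminus\Omega_h$ in the Hausdorff distance;
2. $v_k\rightharpoonup v$ in $W^{1,2}_{\rm loc}(\Omega_h;\mathbb R^2)$;
3. $\mu_k\overset{*}{\rightharpoonup}\mu$, in duality with $C_c(\mathbb R^2)$.

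The *relaxation* of a functional at a point of $\mathcal A$ is the infimum of its lower limits along sequences converging to that point.

Let $\psi_*$ be the supremum of all convex sub-additive functions $f:[0,+\infty)\to\mathbb R$ with $f\le\psi$. It is convex and sub-additive, and $\inf\psi\le\psi_*\le\psi$. Define
$$
\widetilde\psi(s):=\psi_*(s)\quad\text{for }s>0,\qquad \widetilde\psi(0):=\psi_*(0^+).
$$
Then $\widetilde\psi$ is convex and continuous, and $\widetilde\psi\le\psi$. The value at $0$ is discussed in Remark 1.3. Set
$$
\psi^c(s):=\min\{\widetilde\psi(r)+\widetilde\psi(t): r,t\ge 0,\ r+t=s\},
\qquad
\theta:=\lim_{s\to+\infty}\frac{\widetilde\psi(s)}s .
$$

**Theorem 1.1** (Cristoferi–Fissore). *The relaxation of $\mathcal F$ at $(\Omega_h,v,\mu)\in\mathcal A$ equals*
$$
\mathcal G(\Omega_h,v,\mu):=\mathcal E(h,v)+\int_{\widetilde\Gamma_h}\widetilde\psi(u)\,d\mathcal H^1+\int_{\Gamma^c_h}\psi^c(u)\,d\mathcal H^1+\theta\,\mu^s(\Gamma_h).
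$$
*Moreover, $\psi^c(s)/s\to\theta$ as $s\to+\infty$.*

**Theorem 1.2** (Cristoferi–Fissore). *Let $m,M>0$, and let $\mathcal F_{m,M}$ equal $\mathcal F$ on $\mathcal A_r(m,M)$ and $+\infty$ elsewhere. The relaxation of $\mathcal F_{m,M}$ equals $\mathcal G$ on $\mathcal A(m,M)$ and $+\infty$ on $\mathcal A\setminus\mathcal A(m,M)$.*

**Remark 1.3.** In [7] the formula is written with $\psi_*$ in place of $\widetilde\psi$. The two functions agree whenever $\psi$ is lower semicontinuous at $0$. Indeed, if $0<c<\psi(0)$ and $\delta$ is small, then $c(1-s/\delta)_+$ is a convex sub-additive minorant of $\psi$. Hence $\psi_*(0^+)\ge\psi(0)\ge\psi_*(0)$, while $\psi_*(0^+)\le\psi_*(0)$ by convexity.

For general Borel $\psi$, the value at $0$ has to be read as a limit. For example, if $\psi(0)=2$ and $\psi=1$ elsewhere, then $\psi_*=\psi$. Yet the densities $u_k=1/k$ on a flat profile approach $\mu=0$ at cost $1$ per unit length. Our theorems cover every Borel $\psi$ with $\inf\psi>0$, and so contain the literal formula of [7] in every case in which it holds.

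## 2. Strategy of the proof

The proof is organized around the measure
$$
\sigma_h:=\mathcal H^1\llcorner\widetilde\Gamma_h+2\,\mathcal H^1\llcorner\Gamma_h^c .
$$
Since $\psi^c(s)=2\widetilde\psi(s/2)$, the three surface terms of $\mathcal G$ form a single convex functional of the pair $(\sigma_h,\mu)$. The geometry then enters through two facts that do not involve adatoms. Every limit of length measures of graphs approaching $h$ is at least $\sigma_h$ (Lemma 5.2), and inscribed polygons attain this bound (Lemma 5.3).

For the liminf inequality, we bound $\psi$ from below by affine functions and pass to the limit in the resulting linear inequalities between measures. In [7], by contrast, one isolates finitely many cuts, splits the adatoms between the two sides of each, and applies the semicontinuity theorem of [5] to the resulting sets of finite perimeter.

For the limsup inequality, we read $\ell\,\widetilde\psi(p/\ell)$ as the cost of spreading a mass $p$ over a curve of length *at least* $\ell$. In each square of a fine grid we lengthen the polygon by a sawtooth and place an almost optimal density on it. A vertical translation then restores the area. This one construction replaces the successive approximations of [7]: by grid constant densities, by profiles with finitely many cuts, by Moreau–Yosida transforms, by convexification of $\psi$, and by sinusoidal oscillations.

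Several ideas are borrowed.

- The versions of Lemmas 5.2 and 5.3 for total lengths are in [2, 9]. Restoring the area by a translation is taken from [7, 9].
- The use of affine minorants of the envelope, averaging on a grid, and trading density for length ("wriggling") come from [5].
- Viewing the energy as a functional of the adatom measure and of an underlying energy measure is the approach of [4].
- The limit passage in Section 6 is the classical one for convex functionals of measures; see [11] and [1, Section 2.6].

## 3. Preliminaries

### 3.1. Functions of pointwise bounded variation

A profile $h$ is bounded, has one-sided limits throughout $[a,b]$, and has at most countably many discontinuities. The function $h^+$ is upper semicontinuous. By lower semicontinuity, $h\le h^-$ and $\Omega_h$ is open.

The existence of one-sided limits and the compactness of $[a,b]$ give, for each $\eta>0$, an *$\eta$-partition*. By this we mean points $a=x_0<\dots<x_n=b$ such that $x_i-x_{i-1}\le\eta$ and the oscillation of $h$ on each open interval $(x_{i-1},x_i)$ is at most $\eta$.

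### 3.2. Hausdorff convergence

Let $d(g,h)$ denote the Hausdorff distance between $\mathbb R^2\setminus\Omega_g$ and $\mathbb R^2\setminus\Omega_h$. Clearly $d(g,h)\le\sup|g-h|$. If $d(h_k,h)\to0$, then each compact subset of $\Omega_h$ lies in $\Omega_{h_k}$ for large $k$.

### 3.3. Measures and length

We use the following textbook facts (see [1, Chapters 1 and 2]). A sequence of non-negative measures with bounded masses has a weakly\* convergent subsequence. If $\nu_k\overset{*}{\rightharpoonup}\nu$, then $\nu(\mathbb R^2)\le\liminf_k\nu_k(\mathbb R^2)$, and $\nu_k(Q)\to\nu(Q)$ for every bounded Borel set $Q$ with $\nu(\partial Q)=0$. For a Lipschitz curve $\gamma:[0,1]\to\mathbb R^2$ and a Borel set $B$, the area formula reads
$$
\int_{\gamma^{-1}(B)}|\gamma'|\,dt=\int_B\#\gamma^{-1}(z)\,d\mathcal H^1(z). \tag{3.1}
$$

Finally, if $C\subset\mathbb R^2$ is connected and has more than one point, then
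$$
\mathcal H^1(C)\ge\operatorname{diam}C,\qquad \mathcal H^1(C\cap U)>0\ \text{ for every open set $U$ meeting } C. \tag{3.2}
$$
Indeed, for $z\in C$ the $1$-Lipschitz function $|\cdot-z|$ maps $C$ onto a non-degenerate interval containing $0$.

## 4. Setting

We rewrite $\mathcal G$ in terms of $\sigma_h$. If $h$ is Lipschitz, $\sigma_h$ is the length measure of its graph. For any profile and any $x\in(a,b)$,
$$
\sigma_h(\{x\}\times\mathbb R)=\big(h(x^-)-h(x)\big)+\big(h(x^+)-h(x)\big). \tag{4.1}
$$

By convexity, the minimum defining $\psi^c(s)$ is attained at $r=t=s/2$. Thus $\psi^c(s)=2\widetilde\psi(s/2)$, which proves the last assertion of Theorem 1.1. Put $w:=u$ on $\widetilde\Gamma_h$ and $w:=u/2$ on $\Gamma_h^c$. Then $\mu=w\sigma_h+\mu^s$ is the Lebesgue decomposition of $\mu$ with respect to $\sigma_h$, and
$$
\mathcal G(\Omega_h,v,\mu)=\mathcal E(h,v)+\mathcal S(h,\mu),\qquad
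\mathcal S(h,\mu):=\int\widetilde\psi(w)\,d\sigma_h+\theta\,\mu^s(\mathbb R^2). \tag{4.2}
$$

## 5. Technical results

The first lemma contains all that is needed about $\psi$.

**Lemma 5.1.**

(i) *The limit $\theta$ exists and is finite. There are countably many pairs $(\alpha_q,\beta_q)$, with $\alpha_q\ge0$, such that*
$$
\widetilde\psi(s)=\sup_q(\alpha_q+\beta_qs)\quad\text{for all }s\ge0,\qquad\theta=\sup_q\beta_q .
$$

(ii) *Given $\ell,p,\eta>0$, there are finitely many $\ell_i>0$ and $s_i\ge0$ such that*
$$
\sum_i\ell_i\ge\ell,\qquad\sum_i\ell_is_i=p,\qquad\sum_i\ell_i\psi(s_i)<\ell\,\widetilde\psi(p/\ell)+\eta .
$$

*Proof.* (i) The limit exists by convexity. It is finite because $\widetilde\psi(n)\le n\widetilde\psi(1)$ for integers $n\ge1$. For rational $q>0$, let $\alpha_q+\beta_qs$ be a supporting line of $\widetilde\psi$ at $q$. Sub-additivity gives
$$
\alpha_q+2\beta_qq\le\widetilde\psi(2q)\le2\widetilde\psi(q)=2\alpha_q+2\beta_qq,
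$$
so $\alpha_q\ge0$. Comparing the line with $\widetilde\psi$ at $0$ and at infinity gives
$$
\frac{\widetilde\psi(q)-\widetilde\psi(0)}q\le\beta_q\le\theta,
$$
so $\sup_q\beta_q=\theta$. Finally, for $q>s$ we have $\alpha_q+\beta_qs\ge\widetilde\psi(q)-\theta(q-s)$, and the right-hand side tends to $\widetilde\psi(s)$ as $q\downarrow s$.

(ii) For $s\ge0$ define
$$
f(s):=\inf\Big\{\sum_i\ell_i\psi(s_i):\ \sum_i\ell_i\ge1,\ \sum_i\ell_is_i=s\Big\},
$$
the infimum being over finite lists with $\ell_i>0$ and $s_i\ge0$. Then $0\le f\le\psi$. Joining a list for $s$ to a list for $s'$ gives a list for $s+s'$. Joining them after multiplying their weights by $t\in(0,1)$ and $1-t$ gives a list for $ts+(1-t)s'$. Hence $f$ is sub-additive and convex, so $f\le\psi_*=\widetilde\psi$ on $(0,+\infty)$. Take an almost optimal list for $s=p/\ell$ and multiply its weights by $\ell$. ∎

The next lemma explains the factor $2$ in $\sigma_h$: a limit of graphs must go down each cut and come back up.

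**Lemma 5.2.** *Let $h$ be a profile, and let $h_k$ be Lipschitz profiles with $d(h_k,h)\to0$ and $\sup_k\mathcal H^1(\Gamma_{h_k})<+\infty$. Then the graphs $\Gamma_{h_k}$ lie in a fixed compact set. Along a subsequence,*
$$
h_k\to h\ \text{ in }L^1(a,b),\qquad\sigma_{h_k}\overset{*}{\rightharpoonup}\lambda\ge\sigma_h,
$$
*where $\lambda$ is a finite measure.*

*Proof. Step 1: the limit curve.* Fix $x\in(a,b)$ and an open disc in $(a,b)\times\mathbb R$ centred at $(x,h(x))$. The disc meets both $\Omega_h$ and its complement. For large $k$ it therefore meets both $\Omega_{h_k}$ and its complement, and hence meets $\Gamma_{h_k}$. Thus
$$
\operatorname{dist}\big((x,h(x)),\Gamma_{h_k}\big)\to0 . \tag{5.1}
$$
As the lengths $L_k:=\mathcal H^1(\Gamma_{h_k})$ are bounded, the graphs lie in a fixed compact set.

Let $\gamma_k=(X_k,Y_k):[0,1]\to\mathbb R^2$ trace the closure of $\Gamma_{h_k}$ from left to right at constant speed $L_k$. By the Arzelà–Ascoli theorem, along a subsequence $L_k\to L$ and $\gamma_k\to\gamma=(X,Y)$ uniformly. The curve $\gamma$ is $L$-Lipschitz, and $X$ is non-decreasing. For $\varphi\in C_c(\mathbb R^2)$,
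$$
\int\varphi\,d\sigma_{h_k}=L_k\int_0^1\varphi(\gamma_k)\,dt\ \to\ L\int_0^1\varphi(\gamma)\,dt .
$$
So $\sigma_{h_k}\overset{*}{\rightharpoonup}\lambda$, where $\lambda(B):=L\,\mathcal L^1(\gamma^{-1}(B))$. Since $|\gamma'|\le L$, formula (3.1) gives
$$
\lambda(B)\ge\int_B\#\gamma^{-1}(z)\,d\mathcal H^1(z)\quad\text{for every Borel set }B. \tag{5.2}
$$

*Step 2: counting preimages.* By (5.1), for every $x\in(a,b)$ we can choose $\tau(x)$ with $\gamma(\tau(x))=(x,h(x))$. The function $\tau$ is increasing because $X$ is non-decreasing. By continuity of $\gamma$, its one-sided limits satisfy $\gamma(\tau(x^\pm))=(x,h(x^\pm))$.

Hence $X\equiv x$ on $[\tau(x^-),\tau(x^+)]$. Moreover, $Y$ passes from $h(x^-)$ to $h(x)$ on $[\tau(x^-),\tau(x)]$, and from $h(x)$ to $h(x^+)$ on $[\tau(x),\tau(x^+)]$. By the intermediate value theorem, each point of $\Gamma_h$ has at least one preimage, and each $(x,y)$ with $h(x)<y<h^-(x)$ has at least two. The lower endpoints of the cuts form a countable set, so (5.2) yields $\lambda\ge\sigma_h$.

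*Step 3: convergence in $L^1$.* The function $\tau$ is continuous at all but countably many $x$. At such a point $X^{-1}(x)=\{\tau(x)\}$, so the times $t_k$ defined by $X_k(t_k)=x$ converge to $\tau(x)$. Therefore $h_k(x)=Y_k(t_k)\to h(x)$, and dominated convergence applies. ∎

We now show that this lower bound is attained.

**Lemma 5.3.** *Let $h$ be a profile. Then $\sigma_h$ is finite, and it is positive on every open set meeting $\Gamma_h$. Moreover, there are positive numbers $\eta_k\to0$ and Lipschitz profiles $g_k\le(h-\eta_k)_+$ such that*
$$
d(g_k,h)\to0,\qquad g_k\to h\ \text{ in }L^1(a,b),\qquad\sigma_{g_k}(\mathbb R^2)\le\sigma_h(\mathbb R^2),\qquad\sigma_{g_k}\overset{*}{\rightharpoonup}\sigma_h .
$$

*Proof. Step 1: chords.* Let $a\le x'<x''\le b$ and $C:=\Gamma_h\cap((x',x'')\times\mathbb R)$. This set is bounded. It is relatively closed in the strip, since $h$ is lower and $h^+$ is upper semicontinuous.

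Suppose $C$ is split into two disjoint relatively closed sets. Each vertical section of $C$ is a point or a segment, so it lies in one of them. Their projections then split $(x',x'')$ into two disjoint relatively closed sets, one of which must be empty. Thus $C$ is connected. Now (3.2) gives the positivity claim, as well as
$$
\big|\big(x'',h(x''^-)\big)-\big(x',h(x'^+)\big)\big|\le\mathcal H^1(C)\le\sigma_h\big((x',x'')\times\mathbb R\big). \tag{5.3}
$$

*Step 2: polygons.* Put $h(a):=h(a^+)$ and $h(b):=h(b^-)$. Take an $\eta$-partition $(x_i)$, and let $P$ be the piecewise affine function interpolating $h$ at its nodes. Set $g:=(P-2\eta)_+$.

By (5.3) and the triangle inequality, the $i$-th edge of the graph of $P$ has length at most
$$
\big(h(x_{i-1}^+)-h(x_{i-1})\big)+\sigma_h\big((x_{i-1},x_i)\times\mathbb R\big)+\big(h(x_i^-)-h(x_i)\big).
$$
Summing over $i$, and using (4.1) and $|g'|\le|P'|$, we obtain $\sigma_g(\mathbb R^2)\le\sigma_h(\mathbb R^2)$. We also have $\sigma_g(\mathbb R^2)\le b-a+\operatorname{Var}h$.

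For $x\in(x_{i-1},x_i)$, lower semicontinuity gives $h(x_{i-1})\le h(x_{i-1}^+)\le h(x)+\eta$, and likewise $h(x_i)\le h(x)+\eta$. Hence $P\le h+\eta$. It follows that $g\le(h-\eta)_+$, and in particular $\Omega_g\subset\Omega_h$.

Conversely, let $x\in[x_{i-1},x_i]$ and $y\ge g(x)$. Then $y+2\eta\ge P(x)\ge\min\{h(x_{i-1}),h(x_i)\}$. So one of the points $(x_{i-1},y+2\eta)$, $(x_i,y+2\eta)$ lies outside $\Omega_h$. This proves $d(g,h)\le3\eta$.

*Step 3: the limit.* Let $g_k$ be the function obtained for $\eta_k=1/k$. By Lemma 5.2, after passing to a subsequence, $g_k\to h$ in $L^1$ and $\sigma_{g_k}\overset{*}{\rightharpoonup}\lambda\ge\sigma_h$ with $\lambda$ finite. Since
$$
\lambda(\mathbb R^2)\le\liminf_k\sigma_{g_k}(\mathbb R^2)\le\sigma_h(\mathbb R^2),
$$
we conclude that $\lambda=\sigma_h$. ∎

## 6. Liminf inequality

**Theorem 6.1.** *Let $(\Omega_{h_k},v_k,\mu_k)\in\mathcal A_r$ converge to $(\Omega_h,v,\mu)\in\mathcal A$. Then*
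$$
\mathcal G(\Omega_h,v,\mu)\le\liminf_{k\to\infty}\mathcal F(\Omega_{h_k},v_k,\mu_k).
$$
*If the right-hand side is finite and the sequence lies in $\mathcal A_r(m,M)$, then its limit lies in $\mathcal A(m,M)$.*

*Proof.* We may assume that the lower limit is a finite limit. Write $\mu_k=u_k\sigma_{h_k}$ and $\nu_k:=\psi(u_k)\sigma_{h_k}$. The masses of the $\nu_k$ are bounded. Since $\inf\psi>0$, so are the lengths of the graphs. Pass to a subsequence along which the conclusions of Lemma 5.2 hold and $\nu_k\overset{*}{\rightharpoonup}\nu$.

*Step 1: the surface term.* For the pairs of Lemma 5.1(i) we have $\psi(s)\ge\alpha_q+\beta_qs$, and therefore $\nu_k\ge\alpha_q\sigma_{h_k}+\beta_q\mu_k$. Letting $k\to\infty$ and using $\alpha_q\ge0$, we get
$$
\nu\ge\alpha_q\lambda+\beta_q\mu\ge\alpha_q\sigma_h+\beta_q\mu=(\alpha_q+\beta_qw)\,\sigma_h+\beta_q\mu^s .
$$
Let $\nu=\rho\,\sigma_h+\nu^s$ be the Lebesgue decomposition of $\nu$. The inequality holds separately for the absolutely continuous and the singular parts:
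$$
\rho\ge\alpha_q+\beta_qw\quad\sigma_h\text{-a.e.},\qquad\nu^s\ge\beta_q\mu^s .
$$
Taking the supremum over the countably many $q$ gives $\rho\ge\widetilde\psi(w)$ almost everywhere and $\nu^s\ge\theta\mu^s$. Hence
$$
\mathcal S(h,\mu)\le\nu(\mathbb R^2)\le\liminf_k\int_{\Gamma_{h_k}}\psi(u_k)\,d\mathcal H^1 .
$$

*Step 2: the bulk term.* Every open set $U\Subset\Omega_h$ lies in $\Omega_{h_k}$ for large $k$. Since $W$ is non-negative and convex,
$$
\int_UW\big(E(v)-E_0\big)\le\liminf_k\int_UW\big(E(v_k)-E_0\big)\le\liminf_k\mathcal E(h_k,v_k).
$$
Letting $U\uparrow\Omega_h$ and adding Step 1 proves the inequality, by (4.2).

*Step 3: the constraints.* By Lemma 5.2, $\int h_k\to\int h$, and the $\mu_k$ are supported in a fixed compact set. Hence $\mu_k(\mathbb R^2)\to\mu(\mathbb R^2)=\mu(\Gamma_h)$, and both constraints pass to the limit. ∎

## 7. Limsup inequality

**Theorem 7.1.** *For every $(\Omega_h,v,\mu)\in\mathcal A$ there are configurations $(\Omega_{h_\varepsilon},v_\varepsilon,\mu_\varepsilon)\in\mathcal A_r$ converging to it as $\varepsilon\to0$, such that*
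$$
\limsup_{\varepsilon\to0}\mathcal F(\Omega_{h_\varepsilon},v_\varepsilon,\mu_\varepsilon)\le\mathcal G(\Omega_h,v,\mu).
$$
*If $(\Omega_h,v,\mu)\in\mathcal A(m,M)$, they belong to $\mathcal A_r(m,M)$.*

*Proof.* Write $\sigma:=\sigma_h$ and $\mathcal S:=\mathcal S(h,\mu)$, and fix $\varepsilon>0$.

*Step 1: the grid.* Only countably many horizontal or vertical lines have positive $(\sigma+\mu)$-measure. We can therefore choose a grid of open squares of diameter $\varepsilon$ whose lines are $(\sigma+\mu)$-negligible. Let $Q_1,\dots,Q_N$ be the squares that meet $\Gamma_h$. They carry all the mass of $\sigma$ and $\mu$, and $\sigma(Q_j)>0$ by Lemma 5.3.

By Lemma 5.1(i),
$$
\alpha_q\sigma(Q_j)+\beta_q\mu(Q_j)\le\int_{Q_j}\widetilde\psi(w)\,d\sigma+\theta\mu^s(Q_j).
$$
Taking the supremum over $q$ and summing over $j$ gives
$$
\sum_j\sigma(Q_j)\,\widetilde\psi\Big(\frac{\mu(Q_j)}{\sigma(Q_j)}\Big)\le\mathcal S .
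$$
As $\widetilde\psi$ is continuous, we may perturb the masses $\mu(Q_j)$ to strictly positive numbers $m_j$ with
$$
\sum_j|m_j-\mu(Q_j)|<\varepsilon,\qquad\sum_j\sigma(Q_j)\,\widetilde\psi\Big(\frac{m_j}{\sigma(Q_j)}\Big)<\mathcal S+\varepsilon . \tag{7.1}
$$
If $\mu\ne0$, we do so keeping $\sum_jm_j=\mu(\Gamma_h)$.

*Step 2: the polygon.* For the profiles of Lemma 5.3 we have $\sigma_{g_k}(Q_j)\to\sigma(Q_j)$. The length of $\Gamma_{g_k}$ outside $\bigcup_jQ_j$ is at most $\sigma(\mathbb R^2)-\sum_j\sigma_{g_k}(Q_j)$, which tends to $0$.

Take $g:=g_k$, put $\ell_j:=\sigma_g(Q_j)$, and let $\ell_0$ be the length of $\Gamma_g$ outside the squares. For $k$ large, $\ell_1,\dots,\ell_N>0$ and
$$
d(g,h)<\varepsilon,\qquad\int_a^b(h-g)\,dx<\varepsilon(b-a),\qquad\psi(0)\ell_0+\sum_{j=1}^N\ell_j\,\widetilde\psi(m_j/\ell_j)<\mathcal S+\varepsilon .
$$
Lemma 5.1(ii), applied in each square, gives finitely many $\ell_{ji}>0$ and $s_{ji}\ge0$ with
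$$
\sum_i\ell_{ji}\ge\ell_j,\qquad\sum_i\ell_{ji}s_{ji}=m_j,\qquad\psi(0)\ell_0+\sum_{j,i}\ell_{ji}\psi(s_{ji})<\mathcal S+\varepsilon . \tag{7.2}
$$

*Step 3: the sawteeth.* The graph of $g$ meets each open square $Q_j$. So there are non-degenerate compact intervals $J_j\subset(a,b)$ and a number $\delta\in(0,\varepsilon)$ such that
$$
\{(x,y):x\in J_j,\ g(x)\le y\le g(x)+\delta\}\subset Q_j .
$$
These intervals are necessarily disjoint. If $\int h>0$, then $\int(h-g)>0$ because $g\le(h-\eta_k)_+$. In that case we also require $\delta(b-a)\le\int(h-g)$.

Let $\zeta_j$ be the continuous function that vanishes outside $J_j$ and consists of $n$ equal triangular teeth of height $\delta$ on $J_j$. The length of the graph of $g+t\zeta_j$ over $J_j$ depends continuously on $t\in[0,1]$. At $t=1$ it is at least $2n\delta-\int_{J_j}|g'|$, which is as large as we wish for large $n$. We can therefore choose $n$ and $t_j\in[0,1]$ so that adding $t_j\zeta_j$ increases the length by exactly $\sum_i\ell_{ji}-\ell_j$.

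The Lipschitz function $\hat g:=g+\sum_jt_j\zeta_j$ then satisfies
$$
g\le\hat g\le g+\delta,\qquad\sigma_{\hat g}(Q_j)=\sum_i\ell_{ji},
$$
and its graph still has length $\ell_0$ outside the squares.

Divide $\Gamma_{\hat g}\cap Q_j$ by vertical lines into pieces of lengths $\ell_{ji}$. Set $\hat u:=s_{ji}$ on these pieces, and $\hat u:=0$ outside the squares. By (7.2),
$$
\int_{Q_j}\hat u\,d\sigma_{\hat g}=m_j,\qquad\int\psi(\hat u)\,d\sigma_{\hat g}<\mathcal S+\varepsilon . \tag{7.3}
$$

*Step 4: the translation.* If $\int h>0$, set
$$
c:=\frac1{b-a}\int_a^b(h-\hat g)\,dx,
$$
and otherwise set $c:=0$. By the choice of $g$ and $\delta$, we have $0\le c\le\varepsilon$. Define
$$
h_\varepsilon:=\hat g+c,\qquad v_\varepsilon(x,y):=v(x,y-2\varepsilon),
$$
and let $\mu_\varepsilon$ be the translate of $\hat u\,\sigma_{\hat g}$ by $ce_2$. Then
$$
0\le g\le h_\varepsilon\le g+2\varepsilon\le h+2\varepsilon . \tag{7.4}
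$$
The function $v_\varepsilon$ is of class $W^{1,2}$ on $\Omega_{h+2\varepsilon}$, which contains both $\Omega_{h_\varepsilon}$ and $\Omega_h$. Thus $(\Omega_{h_\varepsilon},v_\varepsilon,\mu_\varepsilon)\in\mathcal A_r$. If the given configuration lies in $\mathcal A(m,M)$, then $\int h_\varepsilon=M$ and $\mu_\varepsilon(\Gamma_{h_\varepsilon})=\sum_jm_j=m$.

*Step 5: convergence.* By (7.4), $d(h_\varepsilon,h)\le3\varepsilon$. Continuity of translations in $L^2(\mathbb R^2)$, applied to the zero extensions of $v$ and $\nabla v$, gives $v_\varepsilon\to v$ in $W^{1,2}(\Omega_h;\mathbb R^2)$.

The measure $\mu_\varepsilon$ gives mass $m_j$ to $Q_j+ce_2$ and vanishes outside these squares. Points of $Q_j$ and of $Q_j+ce_2$ are at most $2\varepsilon$ apart. If $\varphi\in C_c(\mathbb R^2)$ has modulus of continuity $\omega$, then (7.1) yields
$$
\Big|\int\varphi\,d\mu_\varepsilon-\int\varphi\,d\mu\Big|\le\omega(2\varepsilon)\,\mu(\mathbb R^2)+\varepsilon\sup|\varphi| .
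$$
Hence $\mu_\varepsilon\overset{*}{\rightharpoonup}\mu$.

Finally, the surface energy is invariant under translations, and $W\ge0$. So (7.3) and (7.4) give
$$
\mathcal F(\Omega_{h_\varepsilon},v_\varepsilon,\mu_\varepsilon)\le\int_{\Omega_h}W\big(E(v)-E_0(y+2\varepsilon)\big)\,dx\,dy+\mathcal S+\varepsilon .
$$
The bounded functions $E_0(y+2\varepsilon)$ and $E_0(y)$ differ only for $-2\varepsilon\le y<0$, so their difference tends to $0$ in $L^2(\Omega_h)$. As $W$ is quadratic, the right-hand side tends to $\mathcal E(h,v)+\mathcal S=\mathcal G(\Omega_h,v,\mu)$. ∎

*Proof of Theorems 1.1 and 1.2.* Theorems 6.1 and 7.1 show that the relaxation of $\mathcal F$ is $\mathcal G$ on $\mathcal A$, and that the relaxation of $\mathcal F_{m,M}$ is $\mathcal G$ on $\mathcal A(m,M)$. By the last assertion of Theorem 6.1, the relaxation of $\mathcal F_{m,M}$ is $+\infty$ on $\mathcal A\setminus\mathcal A(m,M)$. The equality of the recession coefficients was proved in Section 4. ∎
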